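\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xan}{X^{\mathrm{an}}}
\DeclareMathOperator{\trop}{trop}
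\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}

\title[Smooth tropicalizations of Mumford curves]{Smooth tropicalizations of Mumford curves: ground fields and ambient dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Jell, a curve of positive genus over a complete algebraically closed non-archimedean field has a smooth tropicalization exactly when it is a Mumford curve. We remove the hypothesis that the field is algebraically closed. For discrete valuations a new condition appears: the dual graph of the minimal regular model has to be simple. This gives a complete criterion over every field that is not locally compact. Over local fields the criterion holds under a bound on valences, which we show to be sharp. For non-discrete valuations we also determine, for every $n\geq 3$, when a given embedding can be made tropically smooth by $n$ further coordinates. In particular, every Mumford curve of genus $g\geq 2$ then has a smooth tropicalization in $\Pbb^{2g-1}$, which is optimal.

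\bigskip
\noindent MSC: Primary: 14T20; Secondary: 14G22, 14H25

\bigskip
\noindent Keywords: Smooth tropical curves, Mumford curves, regular models, unit equations, embedding dimension
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete, non-trivially valued non-archimedean field and let $X$ be a smooth projective geometrically connected curve of genus $g>0$ over $K$. Every closed embedding $\varphi$ of $X$ into a toric variety produces a tropical curve $\Trop_\varphi(X)$. One would like this curve to be \emph{smooth}, that is, to look locally like a tropical line. Smoothness is, for instance, the hypothesis under which Itenberg, Katzarkov, Mikhalkin and Zharkov compute Hodge numbers tropically \cite{IKMZ}.

For algebraically closed $K$, Jell proved that $X$ has a smooth tropicalization if and only if it is a Mumford curve, and that every embedding can then be refined to one with smooth tropicalization \cite[Theorem A]{Jell}. We strengthen this theorem in two ways. We treat ground fields such as $\Q_p$ or $\mathbb{C}((t))$ without extending them, and we find the exact number of coordinates that a refinement needs.

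Toric varieties are split and all morphisms are defined over $K$. We say that $X$ is a \emph{Mumford curve over $K$} if it is uniformized by a Schottky subgroup of $\PGL_2(K)$. If $K$ is discretely valued, the \emph{dual graph} of such a curve is the dual graph of the special fiber of its minimal regular model. A graph is \emph{simple} if it has no loops and no multiple edges. An embedding has \emph{rational boundary} if all points of $X$ that it maps outside the dense torus are $K$-rational. This is necessary for the existence of a smooth refinement (Proposition \ref{prop:necessary}).

\begin{theointro}[Theorems \ref{thm:discrete} and \ref{thm:dense}, Proposition \ref{prop:necessary}]\label{thmA}
Consider the following statements.
\begin{enumerate}
\item $X$ is a Mumford curve over $K$ and, if $K$ is discretely valued, its dual graph is simple.
\item $X$ has a closed embedding into a toric variety with smooth tropicalization.
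\item $X(K)\neq\emptyset$, and every closed embedding of $X$ into a toric variety with rational boundary has a refinement with smooth tropicalization.
\end{enumerate}
If $K$ is not a local field, they are equivalent.

If $K$ is a local field with residue field $\F_q$, then iii) implies ii) and ii) implies i). Moreover i) implies iii), provided that any two vertices of the dual graph of valence at least $\sqrt q+1$ have distance at least $3$.
\end{theointro}

Valences are at most $2g$, so the proviso is vacuous for $q>(2g-1)^2$. For example, a split Tate curve over any discretely valued field has a smooth tropicalization if and only if its $j$-invariant has a pole of order at least $3$. Further, a Mumford curve acquires a smooth tropicalization over every finite extension of ramification index at least $3$ (Corollary \ref{cor:ramified}).

One might expect the proviso to be unnecessary. This is false over every local field, and both numbers in it are sharp. We write $\mathsf K_{a,b}$ for the complete bipartite graph.

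\begin{theointro}[Propositions \ref{prop:ex1} and \ref{prop:ex2}]\label{thmB}
Let $K$ be a local field with residue field $\F_q$. There is a Mumford curve over $K$ with dual graph $\mathsf K_{2,q+1}$ that has no smooth tropicalization. If $q=r^2$, there is also one with dual graph $\mathsf K_{r+1,r+1}$.
\end{theointro}

We turn to the ambient dimension. Let $C$ be the largest valence of a point of the minimal skeleton of $X$. A smooth tropicalization needs at least $C-1$ dimensions. For algebraically closed $K$, Gunn and Jell constructed one in $(\Pbb^1)^{C+2}$, hence in $(\Pbb^1)^{2g+2}$, and pointed out that this exceeds the lower bound by three \cite[Theorem 7.4, Corollary 7.5]{GJ}. Cartwright, Dudzik, Manjunath and Yao had embedded abstract tropical curves smoothly in dimension $\max(3,C-1)$ \cite[Theorem 1.1]{CDMY}, and Cheung, Fantini, Park and Ulirsch used this to construct \emph{some} algebraic curve with a given skeleton and a totally faithful tropicalization \cite{CFPU}. We reach this dimension for every Mumford curve, as a special case of a statement about refinements. It involves an integer $\mu(\varphi)$ that is read off from the slopes of the tropicalization map (Definition \ref{defn:mu}).

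\begin{theointro}[Theorem \ref{thm:dense}]\label{thmC}
Assume that $K$ is not discretely valued and that $X$ is a Mumford curve over $K$. Let $\varphi\colon X\to Y$ be a closed embedding with rational boundary, or the map to a point. For $n\geq 3$ the following are equivalent.
\begin{enumerate}
\item $n\geq\mu(\varphi)$.
\item There is a morphism $\psi$ from $X$ to a toric variety of dimension $n$ such that $(\varphi,\psi)$ is a closed embedding with smooth tropicalization.
\item Every line bundle $L$ of sufficiently large degree has $n+1$ sections that define such a morphism $\psi\colon X\to\Pbb^n$.
\end{enumerate}
If $Y$ is a point, then $\mu(\varphi)=C-1$, and $\deg L\geq 61g$ suffices in iii).
\end{theointro}

Thus $\Pbb^{2g-1}$ suffices for $g\geq2$. No smaller dimension does when the skeleton is a bouquet of $g$ circles. The skeleton $\mathsf K_{3,3}$ shows that the assumption $n\geq3$ is needed. Degree bounds linear in $g$ for faithful tropicalizations are due to Kawaguchi and Yamaki \cite{KY}. We have not tried to optimize the constant $61$. We do not classify the curves excluded by the proviso of Theorem \ref{thmA}, and we do not determine the least dimension over discretely valued fields.

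Let us describe the proofs. The constructions in \cite{Jell} rest on a lifting theorem that goes back to Baker and Rabinoff \cite{BR}, and they place auxiliary zeros and poles over interior points of edges. Over a discretely valued field this is impossible, because $K$-points retract to vertices. Repairing one vertex then creates new rays at other vertices, which need repair in turn. In Section \ref{sec:lifting} we find a finite set of residue discs in which this process closes up. For finite residue fields this comes from Weil's bound for character sums. For infinite ones we construct finitely generated multiplicative groups that are generated by the solutions of their own unit equations (Proposition \ref{prop:closed}). Section \ref{sec:discrete} deduces the existence of smooth refinements.

In Section \ref{sec:dense} we prove Theorem \ref{thmC}. As in \cite{CDMY}, we map all vertices near the origin, fold up the edges, and remove crossings by general position. The additional task is to do this relative to $\varphi$, inside a given divisor class, and with rays in the coordinate directions of $\Pbb^n$ only. Section \ref{sec:necessary} shows that ii) implies i) in Theorem \ref{thmA} and proves Theorem \ref{thmB}.

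\subsection*{Conventions}
We write $\Lambda=\log|K^\times|$, $K^\circ$ for the valuation ring, $k$ for the residue field and $\KK$ for the completed algebraic closure of $K$. The Berkovich space of $X_\KK$ is denoted by $\Xan$, and tropicalizations are formed over $\KK$. Every morphism from $X$ to a toric variety $Y$ is assumed to meet the dense torus, whose character and cocharacter lattices are $M$ and $N$. A \emph{refinement} of $\varphi\colon X\to Y$ is a closed embedding $X\to Y'$ whose composition with some toric morphism $Y'\to Y$ is $\varphi$.

\section{Preliminaries}

\subsection{Skeleta and smoothness}
We refer to \cite{BPR,BPR2} and \cite[Section 2]{Jell} for the following facts. Let $\Gamma\subset\Xan$ be the minimal skeleton and $\tau$ the retraction. For a finite set $S\subset X(\KK)$, let $\Sigma(S)$ be the union of $\Gamma$ with the paths from $S$ to $\Gamma$, and put $\Sigma^\circ(S)=\Sigma(S)\setminus S$. Its unbounded edges are called \emph{rays}. The divisor of a piecewise affine function on a finite skeleton records the sums of its outgoing slopes. For a rational function $f$, the retraction of $\divisor(f)$ is the divisor of $\log|f|$.

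The \emph{boundary} $S(\varphi)$ of $\varphi\colon X\to Y$ is the set of points not mapped to the dense torus. We write $\Sigma(\varphi)$ and $\Sigma^\circ(\varphi)$ for the associated graphs. The map $\varphi_{\trop}\colon\Xan\to\Trop_\varphi(X)$ factors through the retraction to $\Sigma(\varphi)$. It maps $\Sigma^\circ(\varphi)$ to $N_\R$, is affine on edges with slopes in $N$, and is \emph{balanced}: the outgoing slopes at each point add up to zero. The weight of an edge of $\Trop_\varphi(X)$ is the sum of the lattice lengths of the slopes of the edges above it.

The curve $\Trop_\varphi(X)$ is \emph{smooth} if all weights are $1$, the primitive edge directions at each finite vertex $v$ span a saturated lattice of rank $\val(v)-1$, and each infinite vertex lies on only one edge.

\begin{thm}[{\cite[Theorems 5.6 and 5.7]{Jell}}]\label{thm:jell}
If $\varphi$ is a closed embedding with smooth tropicalization, then $X_\KK$ is a Mumford curve and $\varphi_{\trop}$ is injective on $\Sigma(\varphi)$.
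\end{thm}

For the rest of this subsection let $X_\KK$ be a Mumford curve. Then every point of $\Sigma^\circ(S)$ has valence at least $2$.

\begin{defn}\label{defn:mu}
For $x\in\Sigma^\circ(S)$ let $T_x$ be the set of directions of $\Sigma^\circ(S)$ at $x$, and let $H_x(S)\subset\Z^{T_x}$ be the lattice of vectors with sum zero. Taking outgoing slopes of $\varphi_{\trop}$ gives maps $M\to H_x(S(\varphi))$. We let $\mu(\varphi)$ be the least integer such that the cokernel of each of these maps can be generated by $\mu(\varphi)$ elements.
\end{defn}

For $S\subset S'$ we regard $H_x(S)$ as a sublattice of $H_x(S')$ through extension by zero.

\begin{lem}\label{lem:criterion}
A closed embedding $\varphi$ has smooth tropicalization if and only if $\mu(\varphi)=0$ and $\varphi_{\trop}$ is injective on $\Sigma(\varphi)$. If $\mu(\varphi)=0$ and $\varphi_{\trop}$ is injective on $\Sigma^\circ(\varphi)$, then $\varphi$ has a refinement with smooth tropicalization.
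\end{lem}

\begin{proof}
By duality, $M\to H_x(S(\varphi))$ is surjective if and only if the slopes at $x$ span a saturated lattice of rank $\val(x)-1$. In that case they are primitive. With Theorem \ref{thm:jell} this gives the first claim.

For the second, subdivide the fan of $Y$ so that the direction of each ray of $\Trop_\varphi(X)$ corresponds to a one-dimensional cone. Then $\varphi$ lifts to a closed embedding into the new toric variety. Two rays with the same limit now lie on the same line and overlap, which is excluded.
\end{proof}

\subsection{Mumford curves over the ground field}\label{subsec:mumford}
The curve $X$ is a Mumford curve over $K$ if its $K$-analytification is $\Omega/\Pi$, where $\Pi\subset\PGL_2(K)$ is a Schottky group and $\Omega$ is the complement of its limit set. We use the following standard facts \cite{Mum,GvdP,Lut}.

The limit set lies in $\Pbb^1(K)$. The space $\Omega$ is the universal topological covering, and its uniformizing coordinate $z\colon\Omega\to\Pbb^{1,\mathrm{an}}_K$ is unique up to $\PGL_2(K)$. If $X_\KK$ is a Mumford curve, then $X$ becomes a Mumford curve over a finite Galois extension of $K$.

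If $K$ is discretely valued, we scale the absolute value so that a uniformizer $\pi$ has $\log|\pi|=-1$. Then $X$ is a Mumford curve over $K$ if and only if the special fiber $\Xcal_s$ of its minimal regular model $\Xcal$ is obtained from copies of $\Pbb^1_k$ by gluing pairs of $k$-points to nodes. The dual graph $G$, with edges of length $1$, is $\Gamma$. We write $X_v$ for the component that belongs to a vertex $v$. A point of $X(K)$ reduces to a smooth $k$-point of $\Xcal_s$ on some $X_v$ and retracts to $v$. Every smooth $k$-point arises in this way.

\begin{lem}\label{lem:rational}
If $X(K)\neq\emptyset$, then $X$ has a closed embedding into a projective space with rational boundary. In particular, iii) implies ii) in Theorem \ref{thmA}.
\end{lem}

\begin{proof}
By the implicit function theorem $X(K)$ is infinite. Let $E$ be a sum of $2g+1$ distinct $K$-points. Again by the implicit function theorem, all sections of $\Ocal(E)$ close to the canonical one have only $K$-rational zeros. These sections contain a basis, and $\Ocal(E)$ is very ample.
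\end{proof}

\section{A lifting theorem over discretely valued fields}\label{sec:lifting}

\subsection{Multiplicative groups and linear forms}
In this subsection $k$ is any field. A \emph{configuration} is a tuple $\ell=(\ell_1,\dots,\ell_d)$ of $d\geq2$ pairwise linearly independent linear forms on $k^2$.

\begin{defn}
A subgroup $\Theta\subset k^\times$ is \emph{$\ell$-closed} if the group $\Theta^d$ is generated by those vectors $\ell(p)$, $p\in k^2$, that it contains.
\end{defn}

\begin{lem}\label{lem:weil}
If $k=\F_q$ and $q>(d-1)^2$, then $k^\times$ is $\ell$-closed.
\end{lem}

\begin{proof}
Otherwise there are characters $\chi_1,\dots,\chi_d$ of $k^\times$, not all trivial, with $\prod\chi_j(\ell_j(p))=1$ whenever all $\ell_j(p)$ are non-zero. Such $p$ exist since $q+1>d$, and scaling $p$ shows $\prod\chi_j=1$. Let $\chi_1,\dots,\chi_m$ be the non-trivial characters, so $m\geq2$. Sum $\prod_{j\leq m}\chi_j(\ell_j(p))$ over the points of $\Pbb^1(k)$ where $\ell_1\cdots\ell_m\neq0$. By Weil's bound \cite{Weil}, the sum has absolute value at most $(m-2)\sqrt q$. It has $q+1-d$ terms equal to $1$ and $d-m$ further terms. Hence
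\[
q+1-d\leq(m-2)\sqrt q+d-m\leq(d-2)\sqrt q .
\]
This says $q-1\leq(d-2)(\sqrt q+1)$, or $\sqrt q\leq d-1$, a contradiction.
\end{proof}

The next proof begins with the classical differencing argument for functional equations of Darmois--Skitovich type.

\begin{lem}\label{lem:infinite}
If $k$ is infinite, then $k^\times$ is $\ell$-closed.
\end{lem}

\begin{proof}
Let $A$ be the quotient of $(k^\times)^d$ by the vectors $\ell(p)$ it contains, written additively. Let $\chi_j\colon k^\times\to A$ be induced by the $j$-th factor, so that $\sum_j\chi_j(\ell_j(p))=0$. By symmetry it suffices to show $\chi_1=0$. For $x\in k$ and $h\in k^m$ put
\[
\partial(x;h)=\sum_{I\subset\{1,\dots,m\}}(-1)^{|I|}\chi_1(x+h_I),\qquad h_I=\sum_{i\in I}h_i,
\]
whenever all $x+h_I$ are non-zero. We show $\partial=0$ by descending induction on $m\leq d-1$. The case $m=0$ is the claim.

Let $m=d-1$. Choose $p_i\in\ker\ell_{i+1}$ with $\ell_1(p_i)=h_i$, and choose $p$ with $\ell_1(p)=x$ such that no $\ell_j(p+p_I)$ vanishes. In the alternating sum of the relations at the points $p+p_I$, the terms with $j\geq2$ cancel in pairs. So $\partial(x;h)=0$.

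Suppose the statement holds for $m+1$. Then, for $h\in k^m$, the value $B(h)=\partial(x;h)$ does not depend on $x$. If $m=0$, the homomorphism $\chi_1$ is constant, hence zero. If $m\geq1$, then $B$ is additive in each variable, and $B(\lambda h)=B(h)$ for $\lambda\neq0$ because $\chi_1$ is a homomorphism. Choose $\lambda_0,\dots,\lambda_m\in k$ with $\lambda_I\neq0$ for all $I\neq\emptyset$. Additivity in $m$ variables gives
\[
0=\sum_{I\subset\{0,\dots,m\}}(-1)^{|I|}B(\lambda_Ih)=-B(h).\qedhere
\]
\end{proof}

We need closed groups that are finitely generated. We obtain them by a descent in the spirit of Tate's method for $K_2$ of a global field \cite{BT}.

\begin{prop}\label{prop:closed}
Let $k$ be infinite and fix finitely many configurations. Every finite subset of $k^\times$ lies in a finitely generated subgroup that is closed for all of them.
\end{prop}

\begin{proof}
If $k$ is algebraic over a finite field, apply Lemma \ref{lem:weil} to a large finite subfield. Otherwise we may replace $k$ by an infinite finitely generated subfield. Choose a homomorphism $R=\Z[t_1,\dots,t_\nu]\to k$, $\theta\mapsto\bar\theta$, with $\nu\geq1$, whose image has fraction field $k$. Let $\deg\theta$ be the sum of the degrees of $\theta$ in the single variables, and let $\|\theta\|$ be the sum of the absolute values of its coefficients.

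For each pair $(\ell,i)$ of a configuration and an index, choose coordinates $(x,y)$ on $k^2$ with
\[
\ell_i=c_ix,\qquad \ell_j=c_j(y+\bar b_jx)\quad(j\neq i),
\]
where $c_j\in k^\times$ and $b_j\in R$. Let $d_0$ be the largest length of a configuration, and fix a set $J$ of $d_0$ elements of $R$ with distinct images. Let $\beta\geq1$ bound the degrees in each variable of all $b_j$ and all elements of $J$.

\emph{Moves.} Let $m_1,\dots,m_{d_0}\in R$ be pairwise comaximal with non-zero images, and let $m$ be their product. Let $\bar\theta\neq0$. For each pair $(\ell,i)$ choose $y\in R$ with $y\equiv-b_j\theta\bmod m_j$ for all $j\neq i$, and put
\[
\theta_j=(y+b_j\theta)/m_j .
\]
After adding an element of $mJ$ to $y$, all $\bar\theta_j$ are non-zero. The point $p=(\bar\theta,\bar y)$ satisfies
\begin{equation}\label{eq:move}
\ell_i(p)=c_i\bar\theta,\qquad\ell_j(p)=c_j\bar m_j\bar\theta_j\quad(j\neq i).
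\end{equation}
A \emph{move} replaces $\theta$ by the elements $\theta_j$ obtained from all pairs $(\ell,i)$. We claim that there are finitely many systems of moduli and a finite set $\Phi\subset R$ such that every $\theta$ is the root of a finite tree of moves with leaves in $\Phi$.

\emph{Reducing the degree.} For each variable $t$ fix monic moduli $m_j\in\Z[t]$ of degree greater than $\nu\beta$. They exist: start with $t^{\nu\beta+1}$, let each further term be the product of the earlier ones plus $1$, and omit the term with image zero if there is one. Take $y$ to be the remainder modulo $m$ of $-\sum e_jb_j\theta$, plus an element of $mJ$, where the $e_j\in\Z[t]$ are given by the Chinese remainder theorem. If $\deg_t\theta\geq\deg m$, then in each variable the degree of $y+b_j\theta$ exceeds that of $\theta$ by at most $\beta$. Hence $\deg\theta_j<\deg\theta$.

Let $\delta$ be the sum of the numbers $\deg m$ over the $\nu$ variables. One of these moves applies whenever $\deg\theta\geq\delta$, so every $\theta$ is reduced to elements of degree less than $\delta$. If $\deg\theta<\delta+\nu\beta$, this takes at most $\nu\beta$ successive moves, each given by finitely many affine maps on a lattice of finite rank. The resulting elements then have norm at most $A\|\theta\|$, for a constant $A\geq1$.

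\emph{Reducing the norm.} Now take as moduli distinct prime numbers that are non-zero in $k$ and larger than all $2A\|b_j\|$. For $\deg\theta<\delta$ choose $y$ as before, with $e_j\in\Z$, reducing its coefficients modulo $m$. Then $\deg\theta_j<\delta+\nu\beta$, and $\|y\|$ is bounded independently of $\theta$. After reducing the degree again, we obtain elements of degree less than $\delta$ and norm at most $\frac12\|\theta\|+A'$, for a constant $A'$. The claim follows with $\Phi=\{\theta\mid\deg\theta<\delta,\ \|\theta\|\leq4A'\}$.

\emph{Conclusion.} Let $\Theta_0$ be generated by all $c_j$, the images of all moduli, and the non-zero images of elements of $\Phi$. By Lemma \ref{lem:infinite}, for each configuration finitely many vectors $\ell(p)$ generate a group containing $\Theta_0^d$. Write their entries, and the elements of the given finite set, as quotients of images of elements of $R$. Choose a tree of moves for each numerator and denominator. Let $\Theta$ be generated by $\Theta_0$ and the images of all nodes of these trees.

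The group generated by the vectors $\ell(p)\in\Theta^d$ contains $\Theta_0^d$. By \eqref{eq:move} and induction from the leaves, it contains $(1,\dots,\bar\theta,\dots,1)$ for each node $\theta$ and each position. So it equals $\Theta^d$.
\end{proof}

\subsection{Lifting divisors}\label{subsec:lifting}
From here to the end of Section \ref{sec:discrete}, the field $K$ is discretely valued and $X$ is a Mumford curve over $K$ whose dual graph $G$ is simple. We call a vertex $v$ \emph{crowded} if $k=\F_q$ is finite and $\val(v)\geq\sqrt q+1$. We assume that any two crowded vertices have distance at least $3$.

A \emph{transversal} is a set of uncrowded vertices that meets every cycle of $G$. Among three consecutive vertices of a cycle at most one is crowded. So the uncrowded vertices form a transversal, and they still do after any one of them is removed. If $k$ is infinite, any two may be removed.

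\begin{lem}\label{lem:Z}
Every finite set of smooth $k$-points of $\Xcal_s$ lies in a finite set $Z$ of smooth $k$-points with the following properties. It meets every component that has a smooth $k$-point. Moreover, for a transversal $U$, the set $Z_U=Z\cap\bigcup_{u\in U}X_u$ satisfies:
\begin{enumerate}
\item In the subgroup of $\Pic(\Xcal_s)$ generated by $Z$ and the bundles $\Ocal_\Xcal(X_v)|_{\Xcal_s}$, every class of multidegree zero contains a divisor supported on $Z_U$.
\item There is a sum $B$ of $g$ distinct points of $Z_U$ with $H^1(\Xcal_s,\Ocal(B))=0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $v$ is uncrowded, then $X_v$ has at least $\val(v)-1$ smooth $k$-points, because $q>(d-1)^2$ implies $q+1-d\geq d-1$. Fix one of them, $[o_v]$, with $o_v\in k^2$. For each edge $e$ at $v$, let $\ell_{v,e}$ be the linear form that vanishes at the corresponding node and has value $1$ at $o_v$. These forms make up a configuration $\ell_v$. The classes of multidegree zero form the group $H^1(G,k^\times)$. The class of the divisor $[p]-[o_v]$ is given by the cochain with value $\ell_{v,e}(p)$ on each edge $e$ leaving $v$ and value $1$ on the edges not containing $v$.

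If $k$ is finite, let $Z$ consist of all smooth $k$-points and put $\Theta=k^\times$. This group is closed for all $\ell_v$ by Lemma \ref{lem:weil}.

If $k$ is infinite, first enlarge the given set so that, for each $v$, it contains $[o_v]$ and at least $\val(v)-1$ points of $X_v$. By Proposition \ref{prop:closed} there is a finitely generated group $\Theta$, closed for all $\ell_v$, that contains the values of the cochains of these points, as well as those of cochains representing the classes
\[
\Ocal(X_u)|_{\Xcal_s}-\sum_v(X_u\cdot X_v)[o_v].
\]
We obtain $Z$ by adding on each $X_v$ finitely many points $[p]$ whose vectors $\ell_v(p)$ generate $\Theta^{\val(v)}$.

In both cases a class as in i) is given by a cochain with values in $\Theta$. The edges without an endpoint in $U$ form a forest, so we may assume that the cochain is trivial on them. It is then a product of $\Theta$-valued cochains, each supported on the edges at one vertex of $U$. This proves i).

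Let $\eta$ be a non-zero section of the dualizing sheaf $\omega$ of $\Xcal_s$. Its residues form a non-zero $k$-valued flow on $G$, whose support contains a cycle. Hence $\eta|_{X_u}\neq0$ for some $u\in U$. As $\omega$ has degree $\val(u)-2$ on $X_u$, the section $\eta$ does not vanish on all of $Z_U$. Since $h^0(\omega)=g$, we find $B$ with $H^0(\omega(-B))=0$, and ii) follows by duality.
\end{proof}

Fix such a set $Z$. Fix also a finite set $S_0\subset X(K)$ whose set of reductions is $Z$, with at least three points above each point of $Z$. Let $\mathcal D$ be the group of divisors $D$ supported on $S_0$ for which $\tau_*D$ is principal.

For any divisor $D$ supported on $X(K)$ with $\tau_*D$ principal, there is a balanced function $F_D$ on $\Sigma^\circ(\supp D)$ with slope $-D(s)$ towards each $s\in\supp D$. It is unique up to a constant, and we extend it to $\Xan\setminus\supp D$ by the retraction. It is additive in $D$, and $F_{\divisor(f)}=\log|f|$. If $\tau_*D=0$, we may take $F_D$ to vanish on $\Gamma$ and on all fibers of $\tau$ that do not meet $\supp D$.

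\begin{defn}
A function $f\in K(X)^\times$ is \emph{admissible} if the part of $\divisor(f)$ outside $S_0$ is a sum of $K$-points with pairwise distinct reductions, all lying in $Z$.
\end{defn}

\begin{thm}\label{thm:lifting}
Let $D\in\mathcal D$.
\begin{enumerate}
\item For each transversal $U$ there is an admissible $f$ such that $\log|f|-F_D$ is constant on $\Gamma\cup\tau^{-1}(\Gamma\setminus U)$.
\item There is a finite set of admissible functions such that $F_D(x)=F_D(y)$ whenever each of them has the same absolute value at $x$ and $y$, for $x,y\in\Xan\setminus X(K)$.
\end{enumerate}
\end{thm}

\begin{proof}
We identify divisors on $X$ with their closures in $\Xcal$. Write $\tau_*D=\divisor(F)$ with $F$ integral on the vertices, and put $W=-\sum F(v)X_v$. Then $D+W$ has multidegree zero. By Lemma \ref{lem:Z} there is a divisor $D'$ on $S_0\cap\tau^{-1}(U)$ with $\tau_*D'=0$ such that $\Ocal(D+W+D')$ is trivial on $\Xcal_s$.

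Let $B$ be as in that lemma and lift it to a sum $E$ of points of $S_0$. The bundle $\Lcal=\Ocal(E-D-W-D')$ restricts to $\Ocal(B)$, so $H^1(\Xcal,\Lcal)=0$ by Nakayama's lemma. Therefore the section with divisor $B$ lifts to $\Xcal$. By Hensel's lemma the divisor $E'$ of the lift is a sum of $K$-points reducing to $B$. Thus $D+D'+E'-E$ is the divisor of an admissible function. The divisor $D'+E'-E$ lies over $U$ and retracts to zero, which proves i).

If $k$ is infinite, ii) follows by applying i) to the complements of all pairs of vertices.

Let $k$ be finite. Choose $r\geq1$ such that the points of $S_0$ are pairwise incongruent modulo $\pi^r$. The line bundles of multidegree zero on $\Xcal_r=\Xcal\otimes K^\circ/\pi^r$ form a finite group, so $\Ocal(m(D+W))$ is trivial on $\Xcal_r$ for some $m\geq1$. Repeat the argument with $\Lcal=\Ocal(E-m(D+W))$, now lifting a section from $\Xcal_r$. We obtain an admissible $f$ with
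\[
\divisor(f)=mD+E'-E,\qquad E'\equiv E\bmod\pi^r .
\]
Hence $\log|f|-mF_D$ is constant outside the closed discs of radius $|\pi|^r$ around the points of $E$. Do this for three disjoint lifts $E$ of $B$. The three sets of discs are disjoint, so one of them contains neither $x$ nor $y$.
\end{proof}

\section{Smooth tropicalizations over discretely valued fields}\label{sec:discrete}

We keep the assumptions and notation of Section \ref{subsec:lifting}.

\begin{lem}\label{lem:enough}
The functions $F_D$ with $D\in\mathcal D$ separate the points of $\Sigma^\circ(S_0)$. For each $x\in\Sigma^\circ(S_0)$, every element of $H_x(S_0)$ is the slope vector of one of them.
\end{lem}

\begin{proof}
Call a vertex \emph{full} if no point of $S_0$ lies over it. This means that $k=\F_q$ and that the valence is $q+1$, so full vertices are crowded. Let $F$ be a function on $\Gamma$ that is affine on edges, integral on vertices and balanced at the full vertices. Then $\divisor(F)$ lifts to $S_0$, and $F=F_D|_\Gamma$ for any lift $D$.

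We claim that $F$ can be prescribed arbitrarily on the \emph{star} of a vertex $v$, meaning $v$ and its neighbors, subject to balancing at $v$ if $v$ is full. Each full vertex $w\neq v$ has a neighbor outside the star of $v$. If $v$ is full, this holds by the assumption on distances. Otherwise the star has at most $q+1$ elements. If it contained all neighbors of $w$, it would consist of them. Then $w$ would be adjacent to $v$ and hence to itself, which is impossible. The neighbor found is not full and is adjacent to no other full vertex, so its value can be used to balance $F$ at $w$. This proves the claim.

Let $b\in H_x(S_0)$. If $x$ is interior to an edge of $G$, the claim provides a function with slope vector $b$. Otherwise put $v=\tau(x)$. Choose the part of $D$ over $v$ to have degree $-b_e$ beyond $x$ in each direction $e$ that leads away from $\Gamma$. By the claim we can choose $F$ so that $\divisor(F)(v)$ is the degree of this part and, if $x=v$, so that $F$ has slopes $b_e$ along the edges of $G$. Completing $D$ to a lift of $\divisor(F)$, we obtain the slope vector $b$.

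Now suppose $F_D(x)=F_D(y)$ for all $D\in\mathcal D$. For a vertex $v$ that is not full, let $F_v$ be affine on edges, equal to $1$ at $v$, equal to $0$ at the other vertices that are not full, and balanced at the full ones. Its divisor has rational coefficients, and is negative at $v$ and non-negative elsewhere. Lift it to $D\in\mathcal D\otimes\Q$, using a single point $s_u$ over each vertex $u$ in its support. Then $F_D\geq1$ exactly on $\tau^{-1}(v)$, where $F_D(x)$ is a strictly increasing function of the length of $[v,x]\cap[v,s_v]$. So $\tau(x)=v$ implies $\tau(y)=v$. Taking $s_v$ first beyond $x$ and then beyond $y$ gives $x=y$.

In the remaining case $x,y\in\Gamma$. The functions $F_v$ map $\Gamma$ to a simplex. The vertices that are not full go to its corners. The full ones go to the barycenters of pairwise disjoint faces with $q+1\geq3$ corners, and their edges join the barycenters to these corners. As $G$ is simple, this map is injective.
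\end{proof}

Admissible functions create new rays. As in \cite[Lemma 4.8]{Jell}, these do no harm because they come from simple zeros and start at distinct points.

\begin{thm}\label{thm:discrete}
Under the assumptions of Section \ref{subsec:lifting}, we have $X(K)\neq\emptyset$, and every closed embedding $\varphi\colon X\to Y$ with rational boundary has a refinement with smooth tropicalization.
\end{thm}

\begin{proof}
There are $K$-points over every uncrowded vertex. Choose $Z$ and $S_0$ with $S(\varphi)\subset S_0$. Let $f_1,\dots,f_m$ be all functions provided by the two parts of Theorem \ref{thm:lifting}, for all transversals and for $D$ in a basis of $\mathcal D$. Put $S_j=S_{j-1}\cup\supp\divisor(f_j)$, and let $r_j$ be the retraction to $\Sigma(S_j)$.

The points of $S_j\setminus S_{j-1}$ lie in distinct residue discs, each of which meets $S_0$. So $\Sigma(S_j)$ arises from $\Sigma(S_{j-1})$ by attaching disjoint rays at distinct points. The function $\log|f_j|$ factors through $r_j$ and has slope $-1$ along these rays.

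Let $x\in\Sigma^\circ(S_m)$ and let $i$ be minimal with $x\in\Sigma(S_i)$. Let $H\subset H_x(S_m)$ be generated by the slope vectors of the functions $\log|f_j|$. Then $H\supset H_x(S_i)$. For $i>0$ this holds because $x$ is interior to a ray on which $\log|f_i|$ has slope $-1$. For $i=0$ it follows from Lemma \ref{lem:enough} and Theorem \ref{thm:lifting} i), applied to a transversal not containing $\tau(x)$. For each $j>i$ at most one direction is added at $x$, and $\log|f_j|$ has slope $-1$ in it. By induction $H=H_x(S_m)$.

Next let $x,y\in\Sigma^\circ(S_m)$ satisfy $|f_j(x)|=|f_j(y)|$ for all $j$. By Theorem \ref{thm:lifting} ii) and Lemma \ref{lem:enough}, we have $r_0(x)=r_0(y)$. Since $\log|f_j|$ is injective on the fibers of $\Sigma(S_j)\to\Sigma(S_{j-1})$, induction gives $r_j(x)=r_j(y)$ for all $j$. Hence $x=y$.

Thus $\varphi'=(\varphi,f_1,\dots,f_m)\colon X\to Y\times(\Pbb^1)^m$ has boundary $S_m$, satisfies $\mu(\varphi')=0$, and $\varphi'_{\trop}$ is injective on $\Sigma^\circ(\varphi')$. We conclude by Lemma \ref{lem:criterion}.
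\end{proof}

\begin{cor}\label{cor:ramified}
An arbitrary Mumford curve over a discretely valued field $K$ has a smooth tropicalization over every finite extension of ramification index $e\geq3$.
\end{cor}

\begin{proof}
The extension subdivides each edge of the dual graph into $e$ edges. The result is simple, and vertices of valence $2$ are never crowded.
\end{proof}

By Theorem \ref{thmA}, the Tate curve with parameter $\pi$ shows that $e=2$ does not suffice.

\section{Smooth tropicalizations in the least dimension}\label{sec:dense}

In this section $\Lambda$ is dense in $\R$ and $X$ is a Mumford curve over $K$. The morphism $\varphi\colon X\to Y$ is a closed embedding with rational boundary $S$, or the map to a point, in which case $S=\emptyset$. We write $\Sigma^\circ=\Sigma^\circ(S)$.

\subsection{Lifting sections}
Call a point of $\Sigma^\circ$ \emph{rational} if it is the image of a point of $\Omega$ given by a disc with center in $K$ and radius in $|K^\times|$. The preimage of $\Sigma^\circ$ in $\Omega$ is the tree spanned by a subset of $\Pbb^1(K)$, namely the limit set and the preimage of $S$. So branch points are rational. Each edge lifts into the axis from $0$ to $\infty$ of a suitable coordinate $z$ over $K$. Then $\log|z|$ is a length parameter, and the rational points are those with $\log|z|\in\Lambda$. We note two consequences.
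\begin{enumerate}[label=(R\arabic*)]
\item Every rational point of valence $2$ is the retraction of a $K$-point.
\item If a closed point of $X$ of degree $m$ retracts to an interior point of an edge with parameter $t$, then $mt\in\Lambda$. Indeed, $mt$ is the logarithm of the absolute value of the norm of $z$ at that point.
\end{enumerate}

Let $V$ consist of the branch points of $\Sigma^\circ$ and one rational interior point of each ray. If $\Sigma^\circ$ is a circle, let $V$ be one rational point. Cutting off the rays at these points gives a finite skeleton $\Gamma'$ with vertex set $V$, edge set $\mathcal E$ and retraction $\tau'$.

The next lemma is a version over $K$ of \cite[Theorem 3.2]{Jell}.

\begin{lem}\label{lem:sections}
Let $L$ be a line bundle on $X$, let $E$ be a sum of $K$-points, and let $B$ consist of one interior point of each edge outside a spanning tree of $\Gamma'$. If $B+\tau'_*E$ represents $\tau'_*L$, then $L$ has a section $s$ vanishing on $E$ with $\tau'_*\divisor(s)=B+\tau'_*E$.
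\end{lem}

\begin{proof}
The bundle $L(-E)$ has degree $g$ and hence a non-zero section. Its divisor retracts to an effective divisor $B+\divisor(F)$. Suppose that $F$ is not constant, and let $A$ be the set where it is maximal. Each boundary point of $A$ lies in $B$, and only one of its two directions leaves $A$. So $A\setminus B$ is non-empty, open and closed in the connected set $\Gamma'\setminus B$. Hence $A=\Gamma'$, a contradiction.
\end{proof}

\subsection{Slopes at the vertices}
Fix $n\geq\max(3,\mu(\varphi))$. Let $\eps_0,\dots,\eps_n$ be the standard basis of $\Z^{n+1}$ and $\one$ its sum. The cocharacter lattice of $Y\times\Pbb^n$ is
\[
N'=N\oplus(\Z^{n+1}/\Z\one).
\]
We also write $\eps_i$ for $(0,\eps_i)\in N'$. For $v\in V$ and $e\in T_v$, let $a_e\in N$ be the outgoing slope of $\varphi_{\trop}$.

\begin{lem}\label{lem:vertex}
For each $v\in V$ there are vectors $u_e\in\Z^{n+1}$, $e\in T_v$, with sum zero, such that the vectors $\tilde u_e=(a_e,u_e)\in N'$ satisfy:
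\begin{enumerate}[label=(V\arabic*)]
\item They span a saturated lattice of rank $\val(v)-1$.
\item Each $\tilde u_e$ is primitive modulo $\eps_3$, and $u_{e,0}\neq u_{e,1}$.
\item The real span of any two of them does not contain $\eps_3$.
\end{enumerate}
If $v$ is a leaf of $\Gamma'$, we can take $u_e=-\eps_0$ for the direction towards infinity. If $Y$ is a point, we can take $u_{e,0}=0$ and all entries in $\{-2,-1,0,1\}$.
\end{lem}

\begin{proof}
At a leaf take $\pm\eps_0$. If $Y$ is a point, take the first $\val(v)-1$ of the vectors
\[
\eps_1,\quad\eps_1+\eps_2,\quad-\eps_1+\eps_2+\eps_3,\quad(-1)^j\eps_1+\eps_j\quad(4\leq j\leq n),
\]
and the negative of their sum. Modulo $\eps_3$ these are primitive, and they are pairwise independent if $\val(v)\geq3$. All conditions follow.

In general we take $u_e\in\Z^n=\{u\mid u_0=0\}$. Choose $n$ elements of $H_v(S)$ that generate it modulo the image of $M$, and let their $e$-th entries form $u_e$. Then (V1) holds. Call $w\in\Z^n$ \emph{good} at a prime $p$ if $(0,w)$ and $\tilde u_e$ are independent modulo $p$ for each $e$. Modulo $p$ the vectors $\tilde u_e$ are non-zero and satisfy only one linear relation, so at most $n+1$ of them lie in $0\oplus\F_p^n$. This space contains at least $2^n-1>n+1$ lines. Hence good vectors exist at each prime.

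Choose $w_1$ outside all subspaces $\R u_e+\R u_{e'}$. It is good at all but finitely many primes. By the Chinese remainder theorem we find $w_2$ that is good at the remaining primes and lies outside all subspaces $\R w_1+\R u_e$. For each $e$, the vectors $\tilde u_e,(0,w_1),(0,w_2)$ are independent. So there is a finite set of primes outside which $w=(1-t)w_1+tw_2$ is good for every $t\in\Z$. At each prime in this set, $t\equiv0$ or $t\equiv1$ makes $w$ good. Thus $w$ is good at all primes for $t$ in an arithmetic progression, and for all but finitely many $t$ it lies outside the subspaces $\R u_e+\R u_{e'}$.

Such a $w$ is primitive. After applying an element of $\GL_n(\Z)$ we have $w=\eps_3$. This gives (V3) and the first half of (V2). Finally, add to $u_{e,1}$ a general integral linear function of $(a_e,u_{e,2},u_{e,4},\dots,u_{e,n})$, the same function for all $e$. This preserves the conditions already obtained and makes all $u_{e,1}$ non-zero.
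\end{proof}

\subsection{Folding the edges}
A \emph{word} is a sequence $u^0,\dots,u^m$ in $\Z^{n+1}$ with $u^j-u^{j-1}=\eps_{i_j}$. We call $i_j$ the \emph{color} of the $j$-th step. The word is \emph{smooth} for $a\in N$ if:
\begin{enumerate}[label=(W\arabic*)]
\item $(a,u^j)\in N'$ is primitive modulo $\eps_{i_j}$ for $1\leq j\leq m$.
\item $(a,u^j),\eps_{i_j},\eps_{i_{j+1}}$ are independent in $N'$ whenever $i_j\neq i_{j+1}$.
\end{enumerate}

\begin{lem}\label{lem:edge}
Let $(a,u)$ and $(-a,u')$ satisfy (V2). There is a positive integer $p_0$ with the following property. For all integers $p,p'\geq p_0$ and all $l,y\in\Lambda$ with $l>0$ and $|y|\leq l/2$, there is a piecewise affine map $F\colon[0,l]\to\R^{n+1}$ with break points in $\Lambda$ such that:
\begin{enumerate}
\item $F(0)=0$ and $F(l)=y\one$.
\item The slopes of $F$ form a word from $u-p\one$ to $-u'+p'\one$ that is smooth for $a$.
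\item The first and last steps have color $3$, and the colors $0,\dots,n,0,\dots,n$ occur consecutively.
\end{enumerate}
For the vectors of Lemma \ref{lem:vertex} with $Y$ a point, one can take $p_0=10$.
\end{lem}

\begin{proof}
Condition (W1) holds if two coordinates of $u^j$ other than the $i_j$-th differ by $1$. Condition (W2) holds if two coordinates other than the $i_j$-th and $i_{j+1}$-th are different, in particular if the first four coordinates are pairwise distinct. Put $\zeta=(0,1,3,4,0,\dots,0)$. These remarks show that the following three words are smooth.

\emph{From $u$ to $\zeta+c\one$, for every large $c$.} Raise $u_3$ at least once, until $u_3-u_0$ is coprime to $u_1-u_0$ and $u_3-1>\max(u_0,u_1,u_2)$. Here (W1) holds by (V2). Raise $u_2$ to $u_3-1$; here (W1) holds by coprimality. Raise $(u_0,u_1)$ to $(c,c+1)$, where $c>u_3$. Then raise the other coordinates to their final values. If $Y$ is a point, we can raise $u_3$ to $3$ and take any $c\geq4$.

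\emph{From $\zeta$ to $\zeta+\one$.} Use the colors $0,\dots,n$ in this order.

\emph{From $\zeta$ to $-\zeta+8\one$.} Raise the first two coordinates to $(8,7)$, and then raise the others.

Smooth words can be translated by multiples of $\one$ and concatenated at translates of $\pm\zeta$. Reversing and negating a word that is smooth for $-a$ gives one that is smooth for $a$. So for large $p,p'$, and for $p,p'\geq10$ if $Y$ is a point, we obtain a word satisfying ii) and iii) that passes through
\[
u-p\one,\ \ \zeta-6\one,\ \ \zeta-5\one,\ \ \zeta-4\one,\ \ -\zeta+4\one,\ \ -\zeta+5\one,\ \ -\zeta+6\one,\ \ -u'+p'\one .
\]

The word from $\zeta$ to $\zeta+\one$ spans a full-dimensional simplex $P\subset\R^{n+1}$. The convex hull of the whole word contains $P-6\one$, $P-5\one$, $-P+5\one$ and $-P+6\one$. Taking midpoints shows that its interior contains $\pm\frac12\one$, and hence $(y/l)\one$. Therefore
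\[
\sum_jt_j(u^j,1)=(y\one,l)
\]
has a real solution with all $t_j>0$. The vectors $(u^j,1)$ generate $\Z^{n+2}$, so the solutions in $\Lambda$ are dense among the real ones. Choose a positive solution in $\Lambda$, and let $F$ have slope $u^j$ on consecutive intervals of length $t_j$.
\end{proof}

\subsection{The embedding}
Fix vectors $u_e$ as in Lemma \ref{lem:vertex}, with the special choices stated there. Fix $p_0$ such that Lemma \ref{lem:edge} applies to all edges of $\Gamma'$.

\begin{const}\label{const:main}
Let $L$ be a line bundle of degree at least $2p_0|\mathcal E|+g$. On each edge choose two rational interior points that are symmetric about the midpoint. Their sum is linearly equivalent to the sum of the endpoints. By (R1) the sum of all these points lifts to a sum $A$ of $K$-points. Let $R$ be the retraction of the divisor of a non-zero section of $L(-p_0A)$. Then
\[
\Delta=R+p_0\sum_{v\in V}\val_{\Gamma'}(v)\,v
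\]
represents $\tau'_*L$. Write $\Delta(v)=\sum_ep_e$ with integers $p_e\geq p_0$, where $e$ runs over the directions of $\Gamma'$ at $v$.

Consider an edge $[0,l]$, with directions $e$ at $0$ and $e'$ at $l$. Let $t_1,\dots,t_r$ be the points of $R$ in its interior, with multiplicities. Choose an integer $m\in[0,r]$ such that
\[
\rho(t)=\sum_j\max(t-t_j,0)-mt
\]
satisfies $|\rho(l)|\leq l/2$. By (R2) we have $\rho(l)\in\Lambda$. Apply Lemma \ref{lem:edge} to $u_e$ and $u_{e'}$ with $y=\rho(l)$, $p=p_e+m$ and $p'=p_{e'}+r-m$. The map $\Psi=F-\rho\one$ vanishes at both ends and has outgoing slopes $u_e-p_e\one$ and $u_{e'}-p_{e'}\one$.

These maps glue to $\Psi\colon\Gamma'\to\R^{n+1}$. We call the break points of the maps $F$ \emph{chips}; each has a color. By construction $D_i=\Delta+\divisor(\Psi_i)$ is the sum of the chips of color $i$, together with the leaves of $\Gamma'$ if $i=0$.

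Let $\Sigma'$ be obtained from $\Sigma^\circ$ by attaching a ray at each chip. Extend $(\varphi_{\trop},\Psi)$ to a map $h\colon\Sigma'\to N'_\R$ as follows. On the ray at a chip of color $i$, the slope is $-\eps_i$. Beyond a leaf of $\Gamma'$, the slope is $(a_e,-\eps_0)$. Then $h$ is balanced. By (V1) and (W1), its slopes at each point $x$ span a saturated lattice of rank $\val(x)-1$.

We can perturb these data. Let $c=(c_0,\dots,c_n)$, where $c_i$ is a small locally constant function on the complement in $\Gamma'$ of the chips of color $i$. Add $c_i$ to $\Psi_i$, and move each chip of color $i$ to the point where the two adjacent affine pieces of $F_i+c_i$ meet. This changes neither the slopes of $h$ nor the class of $D_i$. If $c$ has values in $\Lambda$, the chips remain rational.
\end{const}

\begin{lem}\label{lem:generic}
For small $c$ outside finitely many proper affine subspaces, $h$ is injective, and distinct rays of $\Sigma'$ have distinct limits in $\Trop(Y\times\Pbb^n)$.
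\end{lem}

\begin{proof}
The vertices in $V$ and the chips divide $\Sigma'$ into closed \emph{pieces}. The map $h$ is injective on the union of two pieces that meet, since their outgoing directions differ. Let $\alpha$ and $\beta$ be disjoint pieces. The lines containing their images have fixed directions, which span a subspace $W$ of dimension at most $2$, and their positions depend affinely on $c$. If some variation of $c$ changes the relative position of the lines by a vector outside $W$, then they are disjoint for $c$ outside a proper affine subspace.

Since $n\geq3$, there is $i$ with $\eps_i\notin W$. In particular neither piece is the ray at a chip of color $i$. If the chips of color $i$ separate the interiors of $\alpha$ and $\beta$, we vary $c_i$ on the component of $\alpha$ and are done. Otherwise let $\gamma$ be an arc between these interiors that avoids the chips of color $i$. Every edge of $\Gamma'$ carries all colors, so $\gamma$ passes at most one point of $V$.

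For $j\neq i$, the colors along each edge contain the subsequences $i,j,i$ and $j,i,j$. Hence each edge has a chip of color $j$ that is not on $\gamma$. Moving two chips of the same color on an edge by opposite amounts is a variation of $c$. So the chips on $\gamma$ can be moved independently, and consequently the lengths of the pieces of $\gamma$ between $\alpha$ and $\beta$ can be varied independently. We are therefore done if the directions along $\gamma$ span a space of dimension at least $3$.

The arc $\gamma$ passes at least one chip, and the chips next to a point of $V$ have color $3$. If $\gamma$ passes a point of $V$ of valence at least $3$, the span contains two independent vectors $\tilde u_e,\tilde u_{e'}$ and $\eps_3$, and we conclude by (V3). If $\gamma$ passes two consecutive chips of different colors, these lie on the same edge, and we conclude by (W2). In the remaining case, all chips on $\gamma$ have the same color $j$, and $\gamma$ passes no point of $V$ of valence greater than $2$. Modulo $\eps_j$, the map $h$ has constant non-zero slope along $\gamma\cap\Sigma^\circ$ and contracts the rays at its chips. As there is a piece between $\alpha$ and $\beta$, their images are disjoint.

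It remains to compare limits. Two new rays with the same limit have the same color, so their images overlap, which we have excluded. A new ray and a ray of $\Sigma^\circ$ have different limits in $\Trop(Y)$. Two rays of $\Sigma^\circ$ are separated by the chips of color $1$, so varying $c_1$ separates their limits in $\Trop(\Pbb^n)$.
\end{proof}

\begin{thm}\label{thm:dense}
Let $n\geq3$. If $\psi$ is a morphism to a toric variety of dimension $n$ such that $(\varphi,\psi)$ is a closed embedding with smooth tropicalization, then $n\geq\mu(\varphi)$. Conversely, if $n\geq\mu(\varphi)$, then every line bundle $L$ of sufficiently large degree has $n+1$ sections defining such a morphism $\psi\colon X\to\Pbb^n$. If $Y$ is a point, then $\mu(\varphi)=C-1$ and $\deg L\geq61g$ suffices.
\end{thm}

\begin{proof}
Let $S'$ be the boundary of $(\varphi,\psi)$ and let $x\in\Sigma^\circ$. By Lemma \ref{lem:criterion}, the cokernel of $M\to H_x(S')$ is generated by $n$ elements. The cokernel of $M\to H_x(S)$ is a subgroup of it, so $n\geq\mu(\varphi)$.

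For the converse, apply Construction \ref{const:main} with a $\Lambda$-valued $c$ as in Lemma \ref{lem:generic}. Each $D_i$ has a chip on every edge. By (R1) and Lemma \ref{lem:sections} there are sections $s_i$ of $L$ with $\tau'_*\divisor(s_i)=D_i$, where $s_0$ vanishes on $S$. Their zeros are simple and pairwise distinct. Put $\psi=[s_0:\dots:s_n]$. On $\Gamma'$, the function $\log|s_i/s_0|$ equals $\Psi_i-\Psi_0$ up to a constant. Hence $\Sigma^\circ(\varphi,\psi)=\Sigma'$, and the tropicalization map is a translate of $h$. If $\varphi$ is a closed embedding, so is $(\varphi,\psi)$, and Lemma \ref{lem:criterion} finishes the proof.

Let $Y$ be a point. Then $M=0$, so $\mu(\varphi)=C-1$. Further $\Gamma'=\Gamma$ has at most $3g$ edges and $p_0=10$, so $\deg L\geq61g$ suffices for the construction. If $s_i'\in H^0(X,L)$ is close to $s_i$, then $|s_i'/s_i|=1$ on the compact set $\Gamma$, so its divisor also retracts to $D_i$. Thus the possible tuples $(s_0,\dots,s_n)$ form a non-empty open subset of the $K$-vector space $H^0(X,L)^{n+1}$, and such a subset is Zariski dense. Since $L$ is very ample and $n\geq3$, a general tuple defines a closed embedding \cite[Section IV.3]{Har}. We choose such a tuple and apply Lemma \ref{lem:criterion}.
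\end{proof}

By (R1) we have $X(K)\neq\emptyset$. So Theorem \ref{thm:dense} also shows that i) implies iii) in Theorem \ref{thmA} when $K$ is not discretely valued.

\section{Obstructions to smooth tropicalizations}\label{sec:necessary}

\subsection{Necessary conditions}
The following statement, in which $K$ and $X$ are arbitrary, completes the proof of Theorem \ref{thmA}.

\begin{prop}\label{prop:necessary}
Let $\varphi$ be a closed embedding with smooth tropicalization. Then $\varphi$ has rational boundary and $X$ is a Mumford curve over $K$. If $K$ is discretely valued, the dual graph of $X$ is simple.
\end{prop}

\begin{proof}
The group $\operatorname{Aut}(\overline K/K)$ acts on $\Xan$, preserves $\Sigma(\varphi)$ and leaves $\varphi_{\trop}$ invariant. By Theorem \ref{thm:jell} it fixes $\Sigma(\varphi)$ pointwise. So the residue field of a boundary point $s$ is purely inseparable over $K$. Its degree divides the order at $s$, computed on $X_\KK$, of every function in $K(X)^\times$. The slope of $\varphi_{\trop}$ along the ray to $s$ is primitive, so this degree is $1$. Thus $\varphi$ has rational boundary. The boundary is not empty since $X$ is projective.

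As the action on $\Gamma$ is trivial, $\tau$ descends to the $K$-analytification of $X$. Pulling back the universal covering of $\Gamma$, we obtain a $K$-analytic curve $\Omega$ on which $\pi_1(\Gamma)$ acts by $K$-automorphisms. It has infinitely many $K$-points above $s$. By Theorem \ref{thm:jell}, $X$ becomes a Mumford curve over a finite Galois extension $K'$, and $\Omega_{K'}$ is its universal covering.

Normalize the uniformizing coordinate $z$ on $\Omega_{K'}$ to take the values $0,1,\infty$ at three $K$-points. Each Galois conjugate of $z$ is a uniformizing coordinate with the same normalization, and therefore equals $z$. So $z$ is defined over $K$. The deck transformations are M\"obius transformations that send $0,1,\infty$ to $K$-points, hence lie in $\PGL_2(K)$. Thus $X$ is a Mumford curve over $K$.

If $K$ is discretely valued, the boundary retracts to vertices of $G$. So $\varphi_{\trop}$ is affine on each edge of $G$. Since it is injective, $G$ has neither loops nor multiple edges.
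\end{proof}

\subsection{Small residue fields}
Let $K$ be a local field with $k=\F_q$. Glue copies of $\Pbb^1_k$ at $k$-points according to one of the graphs in Theorem \ref{thmB}. At each node $e$, choose local coordinates on the two branches and a unit $u_e$ of $K^\circ$. Deformations of the nodes of a curve can be prescribed independently \cite[Section 1]{DM}. So this curve is the special fiber of a regular projective $K^\circ$-curve $\Xcal$ whose completed local ring at $e$ is
\[
K^\circ[[x,y]]/(xy-u_e\pi),
\]
with $x$ and $y$ inducing the chosen coordinates. By Section \ref{subsec:mumford}, the generic fiber $X$ is a Mumford curve over $K$ with the given dual graph.

\begin{prop}\label{prop:ex1}
A Mumford curve over $K$ with dual graph $\mathsf K_{2,q+1}$ has no smooth tropicalization.
\end{prop}

\begin{proof}
No $K$-point retracts to either of the two vertices of valence $q+1$. If $\varphi$ has rational boundary, balancing shows that $\varphi_{\trop}$ maps both to the barycenter of the images of their common neighbors. Apply Proposition \ref{prop:necessary} and Theorem \ref{thm:jell}.
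\end{proof}

In the second example there are $K$-points over every vertex, and the obstruction is arithmetic. It comes from a case of equality in Weil's bound.

\begin{prop}\label{prop:ex2}
If $q=r^2$, there is a Mumford curve over $K$ with dual graph $\mathsf K_{r+1,r+1}$ that has no smooth tropicalization.
\end{prop}

\begin{proof}
On each component, with coordinate $t$, place the nodes at the points of $\Pbb^1(\F_r)$, and use the local coordinates $t-a$ and $1/t$. The group $k^\times/\F_r^\times$ is cyclic of order $r+1$. For one edge $e_0$ let $u_{e_0}$ reduce to a generator of it, and put $u_e=1$ for all other edges.

Fix $\xi\in k^\times$ with $\xi^r=-\xi$, so that $\xi^2\in\F_r^\times$. Let $h\in k(t)^\times$ have only $k$-rational zeros and poles, and write $\lc_a(h)$ for its leading coefficient at $a$. We claim that
\begin{equation}\label{eq:lc}
\prod_{a\in\Pbb^1(\F_r)}\lc_a(h)\equiv\prod_{a\in\Pbb^1(\F_r)}\xi^{\ord_a(h)}\pmod{\F_r^\times}.
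\end{equation}
Both sides are multiplicative in $h$. For a constant $c$ the claim holds because $c^{r+1}\in\F_r$. For $t-b$ with $b\in\F_r$, both sides are trivial. For $b\notin\F_r$, the left side is $\pm(b^r-b)\in\xi\F_r^\times$ and the right side is $\xi^{-1}$. This proves \eqref{eq:lc}.

Let $f\in K(X)^\times$ have only $K$-rational zeros and poles. Let $n_v$ be its order along $X_v$, and put $f_v=(\pi^{-n_v}f)|_{X_v}$. Write each edge as $e=vw$ with $v$ in the first part of the bipartition. At the node $e$, where $X_v=\{y=0\}$, the function $f$ is a unit times $x^{n_w}y^{n_v}$. Hence
\[
\ord_e(f_v)=-\ord_e(f_w)=n_w-n_v,\qquad\lc_e(f_v)/\lc_e(f_w)=\bar u_e^{\,n_v-n_w}.
\]
Multiplying over all edges and applying \eqref{eq:lc} on each component gives
\[
\prod_{e=vw}\bar u_e^{\,n_v-n_w}\equiv\prod_{e=vw}\xi^{2(n_w-n_v)}\equiv1\pmod{\F_r^\times}.
\]
So the slope of $\log|f|$ along $e_0$ is divisible by $r+1$. Consequently no embedding with rational boundary has primitive slope along $e_0$. We conclude by Proposition \ref{prop:necessary} and Lemma \ref{lem:criterion}.
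\end{proof}

\end{document}
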